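\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title[Currents on numerically flat bundles and direct images]{Currents on numerically flat bundles and direct images of cotangent bundles}
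\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed positive currents in the tautological class of an iterated extension of Hermitian flat bundles on a compact complex manifold. This extends results of Demailly-Peternell-Schneider and Cao-H\"oring. We then consider torus fibrations $f:X\to Y$ with $\Omega_X$ pseudoeffective. Cao and H\"oring proved that the saturation of $f^*f_*\Omega_X$ is pseudoeffective when $Y$ is a curve. We show that this holds over any base if the fibres have dimension at most two, and we give counterexamples in all the remaining dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Currents in the tautological class}

A nef class can contain very few positive currents. Demailly, Peternell and Schneider \cite[Ex.1.7]{DPS94} found that there is only one in the tautological class of the unsplit extension $V_A$ of $\sO_A$ by $\sO_A$ on an elliptic curve $A$; see \cite{Koi15} for an approach to this example through Ueda theory. Cao and H\"oring \cite[Thm.1.2, Thm.3.1]{CH23} described the currents for every extension
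\begin{equation}\label{eq-CH}
0\to\sO_X\to V\to\sO_X^{\oplus r}\to0
\end{equation}
on a compact K\"ahler manifold: they all come from $H^0(X,V)$. They asked for a description for more general bundles, such as extensions of two Hermitian flat bundles, and pointed out a difficulty.

\begin{example}\cite[Ex.3.10]{CH23}\label{ex-quadric}
The monodromy of the dual of $V=V_A^{\oplus2}$ acts on $\C^2\oplus\C^2$ by maps $(u,w)\mapsto(u,w+tu)$. The invariant $u_1w_2-u_2w_1$ is a section of $S^2V$ which is not a polynomial in the sections of $V$.
\end{example}

Let $V$ be any iterated extension of Hermitian flat bundles. On a compact K\"ahler manifold these are exactly the numerically flat bundles \cite[Thm.1.18]{DPS94}. Let $K$ be the closure of the unitary monodromy group of the graded bundle. In Subsection \ref{ss-group} we reduce the structure group of $V^*$ to a minimal algebraic group $G=U\rtimes K^\C\subset GL(V_x^*)$ with $U$ unipotent. Set $G_c=U\rtimes K$.

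\begin{theorem}\label{thm-currents}
Let $X$ be a compact complex manifold, let $x\in X$, and let $V$ be an iterated extension of Hermitian flat bundles on $X$. Then every closed positive current in the Bott-Chern class $c_1(\sO_{\PP(V)}(1))$ can be restricted to $\PP(V_x)$. Restriction is a bijection onto the set of $G_c$-invariant closed positive currents in the hyperplane class of $\PP(V_x)$.
\end{theorem}

No K\"ahler hypothesis is needed. For extensions of two trivial bundles the group can be read off from the extension class, and we recover \cite[Thm.3.1]{CH23}, cf. Corollary \ref{cor-two-step}. We also obtain an algebraic criterion for uniqueness.

\begin{corollary}\label{cor-unique}
Let $V$ be an iterated extension of trivial line bundles on a compact complex manifold $X$. The tautological class contains exactly one closed positive current if and only if $h^0(X,S^mV)=1$ for all $m\geq1$.
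\end{corollary}

\subsection{Direct images of the cotangent bundle}

We call $f:X\to Y$ a \emph{torus fibration of type $(d,g)$} if $X$ is a compact K\"ahler manifold, $Y$ is a manifold of dimension $d\geq1$, and the general fibre of the surjective map $f$ is a complex torus of dimension $g\geq1$. Denote by $\sV\subset\Omega_X$ the saturation of the image of $f^*f_*\Omega_X$.

Motivated by the nonvanishing conjecture of H\"oring and Peternell \cite{HP20} (see also \cite{Seo24} for elliptic surfaces), Cao and H\"oring proved that for $d=1$ the pseudoeffectivity of $\Omega_X$ passes to $\sV$ \cite[Thm.1.3]{CH23}. Because of Example \ref{ex-quadric} they left open the case $d\geq2$. We find the exact range of validity of their theorem.

\begin{theorem}\label{thm-range}
Let $d,g\geq1$.
\begin{enumerate}
\item[(a)] Assume that $d=1$ or $g\leq2$. If $f:X\to Y$ is a torus fibration of type $(d,g)$ and $\Omega_X$ is pseudoeffective, then $\sV$ is pseudoeffective.
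\item[(b)] Assume that $d\geq2$ and $g\geq3$. Then there exists a torus fibration of type $(d,g)$ between projective manifolds such that $H^0(X,S^2\Omega_X)\neq0$, but $\sV$ is not pseudoeffective.
\end{enumerate}
\end{theorem}

Part (a) follows from a criterion on the Kodaira-Spencer map which applies in every dimension (Proposition \ref{prop-criterion}). In view of (b), a statement without such a condition has to involve more than $f_*\Omega_X$. The direct images of the symmetric powers are enough.

\begin{theorem}\label{thm-symmetric}
Let $f:X\to Y$ be a torus fibration of any type between projective manifolds, and let $A$ be an ample divisor on $Y$. Then $\Omega_X$ is pseudoeffective if and only if for every $c>0$ there are positive integers $m,l$ with $m>cl$ and
$$H^0(Y,f_*S^m\Omega_X\otimes\sO_Y(lA))\neq0.$$
\end{theorem}

\subsection{The example}

The essential case of Theorem \ref{thm-range}(b) is $(d,g)=(2,3)$. The base $Y$ is the minimal resolution of $(C\times C)/(\Z/2)^2$, where $C$ is the Fermat quartic. The fibres are Jacobians of the curves
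$$y^4=(z-a_1)^2(z-a_2)^2(z-a_3)^2(z-p)(z-q),$$
which form one of the families of Deligne and Mostow \cite{DM86}. For this family the quadric of Example \ref{ex-quadric} occurs in the cotangent sequence, and after a twist it defines a quadratic differential over an open subset of $Y$. We show that this differential is square integrable, so that it extends to $X$ without any analysis of the singular fibres. On the other hand, multiplicity estimates along a few curves show that $\Omega_Y$ is not pseudoeffective.

\section{Notation and basic results}

Manifolds are connected, and $\PP(V)$ is the space of lines in $V^*$. We allow a plurisubharmonic (psh) function to be identically $-\infty$. Recall that two psh functions that agree almost everywhere are equal. In estimates, $C$ denotes a positive constant that may change from line to line.

\begin{definition}
A \emph{weight} for a vector bundle $V$ is a psh function $\varphi\not\equiv-\infty$ on the total space of $V^*$ such that $\varphi(\lambda v)=\varphi(v)+\log|\lambda|$ for all $\lambda\in\C$.
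\end{definition}

Weights are the same as semipositive singular metrics on $\sO_{\PP(V)}(1)$. On a compact manifold, weights modulo additive constants correspond to the closed positive currents in the tautological class, and $V$ is pseudoeffective if it has a weight.

\begin{remark}\label{rem-psef}
A reflexive sheaf $\sE$ is pseudoeffective if it has a pseudoeffective tautological class \cite[Defn.2.3, Lemma 2.4]{CH23}. In this case $\sE$ has a weight over its locally free locus. Conversely, $\sE$ is pseudoeffective if $\sE=(\mu_*\sE')^{**}$ for a modification $\mu$ and a pseudoeffective vector bundle $\sE'$ \cite[Rem.2.5, Lemma 2.8]{CH23}.
\end{remark}

Our main analytic tool is the following case of a theorem of Berndtsson.

\begin{theorem}\cite[Thm.1.1]{Ber06}\label{thm-Ber}
Let $N$ be a complex manifold and let $\Phi$ be psh on $N\times\C$. Set
$$B(n,t)=\sup\Big\{|F(t)|^2\ :\ F\in\sO(\C),\ \int_\C|F|^2e^{-\Phi(n,\cdot)}\leq1\Big\}.$$
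Then $\log B$ is psh on $N\times\C$.
\end{theorem}

\begin{lemma}\label{lem-Fock}
Let $v\geq0$ be a non-constant subharmonic function on $\C$. For $m\gg0$ there is a non-constant entire function in $L^2(\C,e^{-mv})$.
\end{lemma}

\begin{proof}
By Liouville's theorem $v$ is not harmonic. Write $v=v_1+v_2$, where $v_1$ is the potential of a non-zero compactly supported part of the Riesz measure of $v$. Then $v_2$ is subharmonic, and $v_1=\gamma\log|t|+O(1)$ at infinity with $\gamma>0$. By \cite[Thm.4.4.4]{Hor90} there is an entire function $F\neq0$ with $\int|F|^2e^{-mv_2}(1+|t|^2)^{-3}<\infty$. If $m\gamma\geq8$, then $tF\in L^2(\C,e^{-mv})$.
\end{proof}

\begin{remark}\label{rem-Ros}
Let a unipotent algebraic group $U$ act linearly on a vector space $W$. By theorems of Rosenlicht the orbits are closed, and the transcendence degree of $\C[W]^U$ is the codimension of a general orbit, see \cite{PV94}.
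\end{remark}

Let $f:X\to Y$ be a fibration between projective manifolds which restricts to an abelian scheme $X^0\to Y^0$ over a Zariski open set. A local basis $(\lambda_\nu)$ of the period lattice gives real coordinates $b_\nu$ on the fibres. Their common level sets are complex submanifolds transverse to the fibres, so every tangent vector of $X^0$ has a vertical component. Let $H$ be very ample on $X$. The \emph{Betti form} $\beta$ of Mok \cite{Mok91} is the form $\sum c_{\mu\nu}\,db_\mu\wedge db_\nu$ with constant coefficients that represents $c_1(H)$ on the fibres. It is a semipositive $(1,1)$-form. The associated Hermitian form $\beta(v)$ is the squared length of the vertical component of $v$ for the flat metric defined by $H$. The next fact is well known, cf. \cite[Sect.3]{CGHX21}.

\begin{lemma}\label{lem-Betti}
The form $\beta$ has finite mass with respect to a K\"ahler metric on $X$.
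\end{lemma}

\begin{proof}
Let $\omega_H\in c_1(H)$ be a K\"ahler form and $n=\dim X$. Multiplication by $k$ is the map $b\mapsto kb$. So $k^{-2}[k]^*\omega_H$ converges weakly on $X^0$ to the fibrewise average of the $db\wedge db$ part of $\omega_H$, which is $\beta$. A very general complete intersection curve $\Gamma$ of members of $|H|$ avoids the indeterminacy loci of all the maps $[k]$, and
$$\int_{X^0}[k]^*\omega_H\wedge\omega_H^{n-1}=\deg\,([k]|_\Gamma)^*H.$$
The right hand side is a Weil height of $kP$, where $P$ is the tautological $\C(\Gamma)$-point of the generic fibre of $X\times_Y\Gamma\to\Gamma$. By the theorem of N\'eron and Tate it is $O(k^2)$. We conclude by lower semicontinuity of the mass.
\end{proof}

\section{Extensions of Hermitian flat bundles}

In this section $X$ is a compact complex manifold, and $V^*$ has a filtration by subbundles with Hermitian flat graded pieces. Set $W=V_x^*$.

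\subsection{The structure group}\label{ss-group}

Let $K\subset GL(\gr W)$ be the closure of the monodromy group of $\gr V^*$, and let $R=K^\C$ be its Zariski closure, a reductive group. Let $N_K\subset N_R$ be the corresponding flat principal bundles of frames of $\gr V^*$.

Consider the filtered frames $n:W\to V^*_y$ whose graded frame lies in $N_R$. They form a holomorphic principal bundle under an extension of $R$ by a unipotent group. Among its holomorphic reductions to algebraic subgroups that surject onto $R$, we choose one of minimal dimension. We denote it by $N\to X$ and its group by $G\subset GL(W)$. This is a variant of the usual monodromy group of a vector bundle, cf. \cite{Nor76}.

The kernel $U$ of $G\to R$ is unipotent, and $N/U=N_R$. Fix a Levi decomposition $G=U\rtimes R$. Let $G_c=U\rtimes K$, and let $N_c\subset N$ be the preimage of $N_K$. Then $N_c$ is a principal $G_c$-bundle. It has local \emph{holomorphic} sections, obtained by lifting flat sections of $N_K$. From now on we identify $W$ with $V_x^*$ through a frame in $N_c$.

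\begin{lemma}\label{lem-equivariant}
Let $M$ be a finite-dimensional algebraic representation of $G$. Every holomorphic map $s:N\to M$ with $s(ng)=g^{-1}s(n)$ is constant. In particular $H^0(X,S^mV)=\C[W]^G_m$.
\end{lemma}

\begin{proof}
If $U$ acts trivially, then $s$ is a holomorphic section of a Hermitian flat bundle on a compact manifold, so it is parallel. Its value on a leaf of $N_R$ is fixed by the monodromy, hence by $R$. Thus $s$ is constant.

In general we argue by induction on $\dim M$. The subrepresentation $M^U$ is non-zero, so by induction $s$ takes its values in a $G$-stable coset $M'$ of $M^U$. The group $U$ acts on $M'$ by translations, and these form a $G$-stable subspace $M''\subset M^U$. The reductive group $R$ acts on the affine space $M'/M''$ with a fixed point. By the first case, $s$ takes its values in a single $G$-stable coset $m+M''$. Since $U$ is transitive on this coset, $s^{-1}(m)$ is a reduction of $N$ to the stabiliser of $m$, which surjects onto $R$. Minimality gives $M''=0$.
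\end{proof}

\subsection{A Liouville theorem}

Fix Hermitian metrics on $V^*$ and $W$, and set $|n|=2+\|n\|+\|n^{-1}\|$ for $n\in N$. A function $\theta$ has \emph{polynomial growth} if $|\theta(n)|\leq|n|^C$. A function $u$ has \emph{logarithmic growth} if $u(n)\leq C\log|n|$.

\begin{lemma}\label{lem-CR}
Let $\theta:N_c\to\C$ be a Borel function of polynomial growth which is holomorphic along every holomorphic disc contained in $N_c$. Then for every $n\in N_c$ the function $g\mapsto\theta(ng)$ is constant almost everywhere on $G_c$.
\end{lemma}

\begin{proof}
For an irreducible character $\chi$ of $K$ set
$$\theta_\chi(n)=\chi(1)\int_K\theta(nk)\overline{\chi(k)}\,dk.$$
This function again has polynomial growth and is holomorphic along discs. Define a function $\Theta(n)$ on $G_c$ by $\Theta(n)(uk)=\theta_\chi(nuk)$ for $u\in U$, $k\in K$. In exponential coordinates on $U$ it is a polynomial in $u$, of degree bounded independently of $n$ and $k$. As a function of $k$ it lies in the span of the translates of $\bar\chi$. Since $G_c$ is Zariski dense in $G$, we can therefore view all the $\Theta(n)$ as elements of one finite-dimensional subrepresentation $M$ of the left regular representation $\C[G]$.

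The map $\Theta:N_c\to M$ is $G_c$-equivariant, so it extends to a $G$-equivariant map on $N$. The extension is holomorphic, because it is holomorphic along the local holomorphic sections of $N_c$. By Lemma \ref{lem-equivariant} it is constant, and so is $\theta_\chi$.

Thus all the isotypic components of $k\mapsto\theta(nuk)$ are constants that do not depend on $u$. We conclude by the theorems of Peter-Weyl and Fubini.
\end{proof}

The idea of applying the positivity of direct images to one-dimensional fibres, inside an induction, comes from \cite[Prop.3.8]{CH23}. We carry it out on the principal bundle.

\begin{proposition}\label{prop-Liouville}
Every psh function of logarithmic growth on $N$ is constant on each of the sets $N_cg$, $g\in G$.
\end{proposition}

\begin{proof}
Choose algebraic subgroups $U=U_0\supset U_1\supset\dots\supset U_s=1$, each normal of codimension one in the preceding one. We prove the statement for $U_i$-invariant functions $u$, by induction on $i$.

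If $i=0$, then $u$ descends to $N_R$. It attains its maximum on the compact set $N_cg/U$, and it is constant on the leaf through a point where the maximum is attained. This leaf is dense in $N_cg/U$, so we conclude by upper semicontinuity.

Assume the statement for $i$, and let $u$ be $U_{i+1}$-invariant. Write $U_i=\exp(\C\xi)U_{i+1}$ and $n\cdot t=n\exp(t\xi)$. It suffices to show that $u$ is $U_i$-invariant. Suppose on the contrary that $t\mapsto u(n_0\cdot t)$ is non-constant for some $n_0$. It is then unbounded from above, so we can replace $u$ by $\max(u,0)$. After multiplying $u$ by a large constant, Lemma \ref{lem-Fock} gives a non-constant entire function in $L^2(\C,e^{-u(n_0\cdot t)})$.

{\em Step 1. The Bergman kernel.}
Let $B$ be the kernel of Theorem \ref{thm-Ber} for $\Phi(n,t)=u(n\cdot t)$. Since $\xi$ is nilpotent we have $\Phi\leq C\log|n|+C\log(2+|t|)$. The mean value inequality then gives $B(n,t)\leq|n|^C(2+|t|)^C$. Hence the Bergman spaces consist of polynomials of bounded degree. Let $k\geq1$ be the largest degree that occurs for some $n$. Using orthonormal bases we can write
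$$B(n,t)=\sum_{0\leq a,b\leq k}c_{ab}(n)\,t^a\bar t^{\,b},$$
with $(c_{ab})$ Hermitian semipositive and $c:=c_{kk}\not\equiv0$. Each $c_{ab}$ is a fixed linear combination of finitely many values $B(\cdot,t_\nu)$, so it is a Borel function of polynomial growth. Set $c'=c_{k-1,k}$.

The function $B$ is $U_{i+1}$-invariant in $n$, and $B(n\cdot t',t)=B(n,t+t')$. Therefore $c$ is $U_i$-invariant and
\begin{equation}\label{eq-shift}
c'(n\cdot t)=c'(n)+k\,t\,c(n).
\end{equation}
Moreover, as $\tau\to0$ we have, locally uniformly in $n$,
\begin{equation}\label{eq-expansion}
\tilde B(n,\tau):=|\tau|^{2k}B(n,1/\tau)=c(n)+2\,\mathrm{Re}\,(c'(n)\tau)+O(|\tau|^2).
\end{equation}
By Theorem \ref{thm-Ber} the function $\log\tilde B$ is psh on $N\times\C^*$. So $\log(1+c)$ is a locally uniform limit of psh functions, and it has logarithmic growth. By the induction hypothesis $c$ is constant on every set $N_cg$. Fix $g$ such that this constant $c_0$ is positive.

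{\em Step 2. The function $c'$ is holomorphic along discs in $N_cg$.}
Let $z\mapsto\phi(z)$ be such a disc, and let $h(z)$ be holomorphic without zeros. For $\varepsilon>0$ the function $\varepsilon^{-1}(\tilde B(\phi,\varepsilon h)-c_0)$ is subharmonic. Letting $\varepsilon\to0$ in \eqref{eq-expansion}, we see that $\mathrm{Re}\,(h\cdot c'\circ\phi)$ is subharmonic. Since we can multiply $h$ by any constant of modulus one, $h\cdot c'\circ\phi$ is harmonic. The choices $h=1$ and $h=e^z$ together give $\bar\partial(c'\circ\phi)=0$.

{\em Step 3. Conclusion.}
Lemma \ref{lem-CR} now applies to $\theta(n)=c'(ng)$. Yet by \eqref{eq-shift} the element $\gamma=g\exp(\xi)g^{-1}\in U$ satisfies $\theta(n\gamma)=\theta(n)+kc_0$ for all $n\in N_c$. As translation by $\gamma$ preserves the null sets of $G_c$, this is a contradiction.
\end{proof}

\subsection{Description of the currents}

\begin{theorem}\label{thm-weights}
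The formula
$$\varphi(n(w))=\psi(w)\qquad(n\in N_c,\ w\in W)$$
defines a bijection between the weights $\varphi$ for $V$ and the $G_c$-invariant weights $\psi$ for $V_x$.
\end{theorem}

\begin{proof}
Since $X$ is compact, a weight satisfies $\varphi(v)\leq\log\|v\|+C$. For fixed $w$, the psh function $n\mapsto\varphi(n(w))$ thus has logarithmic growth. By Proposition \ref{prop-Liouville} it takes a constant value $\psi(w)$ on $N_c$. The function $\psi$ is $G_c$-invariant, it is the restriction of $\varphi$ to $V_x^*$, and it is not identically $-\infty$.

Conversely, an invariant $\psi$ defines a function $\varphi$, which is psh because $N_c$ has local holomorphic sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-currents}]
It remains to see that a weight $\psi$ of a $G_c$-invariant current on $\PP(V_x)$ is itself invariant. We have $\psi\circ g=\psi+a(g)$ for a homomorphism $a:G_c\to\R$. The eigenvalues of $g\in G_c$ have modulus one, so $\|g^m\|$ grows at most polynomially. Hence $m\,a(g)\leq C\log(2+|m|)$ for all $m\in\Z$, and $a(g)=0$.
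\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-unique}]
The bundle $V$ has a non-zero section $\ell$. Two independent sections of $S^mV$ give two distinct currents, so the condition is necessary. Conversely, we have $G=G_c=U$, and by Lemma \ref{lem-equivariant} the condition means that $\C[W]^U=\C[\ell]$. By Remark \ref{rem-Ros} the general orbits are the hyperplanes $\ell=\mathrm{const}$. So every invariant weight equals $\log|\ell|$ up to a constant.
\end{proof}

\begin{corollary}\label{cor-two-step}
Let $W',W''$ be vector spaces, and let
$$0\to W'\otimes\sO_X\to V^*\to W''\otimes\sO_X\to0$$
be an extension with class $\kappa:W''\to H^1(X,\sO_X)\otimes W'$. For $u\in W''$ let $I(u)\subset W'$ be the image of $\kappa(u):H^1(X,\sO_X)^*\to W'$. Then the weights for $V$ correspond to the weights $\psi$ on $W''\oplus W'$ such that
$$\psi(u,w+w')=\psi(u,w)\qquad\text{for all }w'\in I(u).$$
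Moreover $H^0(X,V)$ is the annihilator of $\sum_uI(u)$ in $(W''\oplus W')^*$.
\end{corollary}

\begin{proof}
Here $K=1$, and the filtered frames form a torsor under $\Hom(W'',W')$ with class $\kappa$. It reduces to a subspace $G$ if and only if $\kappa\in H^1(X,\sO_X)\otimes G$. The minimal $G$ is therefore the image of $H^1(X,\sO_X)^*\to\Hom(W'',W')$, and the orbit of $(u,w)$ is $(u,w+I(u))$. Now apply Theorem \ref{thm-weights} and Lemma \ref{lem-equivariant}.
\end{proof}

The extensions \eqref{eq-CH} are the case $\dim W''=1$. In Example \ref{ex-quadric} we have $I(u)=\C u$, so for $u\neq0$ every weight is a function of $u_1$, $u_2$ and $u_1w_2-u_2w_1$.

\section{Pseudoeffective direct images}

Let $f:X\to Y$ be a torus fibration of type $(d,g)$, and let $F=f^{-1}(y)$ be a general fibre. Corollary \ref{cor-two-step} applies to
$$0\to H^0(F,T_F)\otimes\sO_F\to T_X|_F\to T_{Y,y}\otimes\sO_F\to0,$$
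whose class is the Kodaira-Spencer map $\kappa_y$. We obtain subspaces $I_y(u)\subset H^0(F,T_F)$ for $u\in T_{Y,y}$, and we set $I_y=\sum_uI_y(u)$. By generic base change,
\begin{equation}\label{eq-V}
\sV|_F\ \text{ is the annihilator of }\ I_y\otimes\sO_F\subset T_X|_F.
\end{equation}

\subsection{A criterion}

\begin{proposition}\label{prop-criterion}
Assume that for general $y\in Y$ there exists $u\in T_{Y,y}$ with $I_y(u)=I_y$. If $\Omega_X$ is pseudoeffective, then $\sV$ is pseudoeffective.
\end{proposition}

\begin{proof}
Let $\varphi$ be a weight for $\Omega_X$. By semicontinuity of the rank we have $I_y(u)=I_y$ for general $u$. By Corollary \ref{cor-two-step}, the restriction of $\varphi$ to $T_X|_F$ is invariant under translation by $I_y$ almost everywhere, hence everywhere. This also holds if the restriction is identically $-\infty$.

Let $\mu:X'\to X$ be a modification on which $\sV$ induces a subbundle $\sV'\subset\mu^*\Omega_X$. By \eqref{eq-V}, the psh function $\mu^*\varphi$ on $\mu^*T_X$ agrees almost everywhere, hence everywhere, with its translates by local sections of $(\sV')^\perp$. So it descends to a weight for $\sV'$, and we conclude with Remark \ref{rem-psef}.
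\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}(a)]
The hypothesis of Proposition \ref{prop-criterion} holds if the image of $\kappa_y$ has dimension at most one, in particular if $d=1$. It also holds if some $\kappa_y(u)$ has rank $g$.

If $g\leq2$, we are left with the case where every $\kappa_y(u)$ has rank at most one. A K\"ahler class of $X$ identifies $H^1(F,\sO_F)$ with $H^0(F,T_F)$. Since it stays of type $(1,1)$ on the nearby fibres, its cup product with $\kappa_y(u)$ vanishes in $H^2(F,\sO_F)$. This says that the tensor $\kappa_y(u)$ is symmetric. Now $a^2+b^2$ has rank two for independent vectors $a,b$. Hence a linear space of symmetric tensors of rank at most one has dimension at most one, and we are in the first case.
\end{proof}

\subsection{Symmetric powers}

\begin{proof}[Proof of Theorem \ref{thm-symmetric}]
The condition is sufficient because the pseudoeffective cone is closed. Conversely, let $\varphi$ be a weight for $\Omega_X$. Set $n=\dim X$ and $P=\PP(\Omega_X)$, and let $\zeta$ be the tautological class. We omit pull-backs of $A$ from the notation. We have to show that $\zeta+\varepsilon A$ is $\Q$-effective for every rational $\varepsilon>0$.

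{\em Step 1. Descent of the weight.}
Let $F$ be a very general fibre. Let $G$ and $N$ be the unipotent group and the principal bundle attached to $\Omega_X|_F$, and let $e$ be the dimension of a general orbit $O\subset W$. By Lemma \ref{lem-equivariant} and Remark \ref{rem-Ros}, the Iitaka dimension of $\zeta$ on $\PP(\Omega_X|_F)$ is $n-1-e$.

For $k\gg0$ the divisor $\zeta+kA$ has a non-zero section $s$, and its Iitaka fibration is a map over $Y$ whose general fibre has dimension
$$(g+n-1)-(n-1-e)=g+e.$$
The image of $N\times_GO$ in $\PP(\Omega_X|_F)$ is irreducible of dimension $g+e$, and the Iitaka fibration contracts it by Lemma \ref{lem-equivariant}. So it is dense in a fibre.

Take a model $q:P'\to Q$ of the Iitaka fibration over $Y$, with $P'$ and $Q$ smooth and projective and $\mu:P'\to P$ birational. By \cite[Lemma 7.3]{Vie83} we can assume that every divisor whose image in $Q$ has codimension at least two is $\mu$-exceptional. Let $D$ be the divisor of $\mu^*s$.

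After trivialising $A$ locally on $Y$, the difference $\varphi-\log|s|$ is a psh function on $P'\setminus D$. By Theorem \ref{thm-weights} it is constant on almost all fibres of $q$. Over a dense Zariski open subset of $Q$ it is therefore of the form $\chi\circ q$ with $\chi$ psh. On this subset the functions $\chi$ are the local potentials of a metric on $-kA$.

{\em Step 2. Extension.}
For a prime divisor $\Gamma\subset Q$ with local equation $\gamma$, set
$$b_\Gamma=\min_{q(\Gamma')=\Gamma}\frac{\ord_{\Gamma'}D}{\ord_{\Gamma'}q^*\Gamma},\qquad D_Q=\sum_\Gamma b_\Gamma\Gamma,$$
where $\Gamma'$ runs over prime divisors of $P'$. Near a general point of a divisor $\Gamma'$ that attains the minimum, $q$ is open and $(\chi+b_\Gamma\log|\gamma|)\circ q$ differs from a local potential of $\varphi$ by a bounded function. So $\chi+b_\Gamma\log|\gamma|$ is bounded from above near a general point of $\Gamma$. Thus the potentials of the resulting metric on $D_Q-kA$ extend as psh functions in codimension one, and then everywhere. Hence $D_Q-kA$ is pseudoeffective.

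If $h\in\C(Q)$ satisfies $\mathrm{div}(q^*h)+mD\geq0$, then $\mathrm{div}(h)+mD_Q\geq0$. Since $q$ is the Iitaka fibration of $D$, the divisor $D_Q$ is big. Consequently $D_Q-(k-\varepsilon)A$ is big for every rational $\varepsilon>0$. By the choice of the model we have $\mu_*(D-q^*D_Q)\geq0$. So $\mu_*D-(k-\varepsilon)A\sim_\Q\zeta+\varepsilon A$ is $\Q$-effective.
\end{proof}

\section{A counterexample over a surface}

\subsection{The base}\label{ss-base}

In this subsection $C$ is the curve $x_1^4+x_2^4+x_3^4=0$ in $\PP^2$, so $\deg K_C=4$. The group $T=\mu_4^3/\mu_4$ acts on $C$. The quotient map $C\to C/T=\PP^1$ is branched with index four over three points $a_1,a_2,a_3$. The preimage of $a_i$ is the set $Z_i=\{x_i=0\}$ of four points.

Let the subgroup $T_2\simeq(\Z/2)^2$ of sign changes act diagonally on $S=C\times C$. The action is free outside the set
$$Z=\bigcup_{i=1}^3Z_i\times Z_i,$$
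where the stabilisers are $\{\pm1\}$. Thus $S/T_2$ has $24$ nodes. Let $Y$ be its minimal resolution and $E\subset Y$ the exceptional divisor. The canonical bundle $K_Y$ is nef and big.

The graphs of the sixteen elements of $T$ meet only in $Z$, and the diagonal $\Delta$ contains twelve points of $Z$. Fix $z\in Z_1$ and a coordinate at $z$ that linearises its stabiliser in $T$. This gives coordinates $(s,t)$ on $S$ at $(z,z)$, in which the four graphs through this point are defined by $s^4=t^4$. The functions
$$u=s^2,\qquad v=t/s$$
are coordinates on $Y$, with $E=\{u=0\}$ and $du\wedge dv=2\,ds\wedge dt$. So the graphs give sixteen disjoint smooth curves in $Y$, transverse to $E$. Denote their union by $D$.

The component $D_0$ coming from $\Delta$ has the local equation $v=1$. It is isomorphic to the conic $C/T_2$, and $K_Y\cdot D_0=\frac14K_S\cdot\Delta=2$. Hence $D_0^2=-4$.

\begin{proposition}\label{prop-base}
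Let $m\geq1$ and $l\geq0$. If $H^0(Y,S^m\Omega_Y\otimes K_Y^{\otimes l})\neq0$, then $m\leq86\,l$.
\end{proposition}

The first step of the proof is the standard local computation at a node, cf. \cite{BDO06,BTVA22}.

\begin{proof}
Let $\eta$ be a non-zero section. The finite group generated by $T\times T$, the simultaneous permutations of the coordinates $x_i$ and the exchange of the factors acts on $S$ and on $Y$. It is transitive on $Z$ and on the set of graphs. Replacing $\eta$ by the product of its translates does not change $l/m$, so we assume that $\eta$ is invariant.

The pull-back of $\eta$ to $S\setminus Z$ extends to $S$, and it vanishes to the same order $k$ at all points of $Z$. At $(z,z)$ we trivialise $K_S$ by $ds\wedge dt$ and write $\eta=\sum_{r\geq k}\eta_r(s,t;ds,dt)$, with $\eta_r$ bihomogeneous of bidegree $(r,m)$. Write
$$\eta_k=(s\,dt-t\,ds)^j\,R(s,t;ds,dt)$$
with $j$ maximal. Then $R$ has bidegree $(e,m-j)$, where $e=k-j\geq0$, and $R(1,v;1,v)\not\equiv0$.

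{\em Step 1. Regularity along $E$.}
Set $w=dv/du$, so that $(u,v,w)$ are coordinates on $\PP(\Omega_Y)$. We have $\eta=\Phi(u,v,w)\,du^m$ with $\Phi$ holomorphic. Substitute
$$ds=\frac{du}{2s},\qquad dt=(v+2uw)\frac{du}{2s},\qquad s\,dt-t\,ds=uw\,du.$$
The contribution $\Phi_r$ of $\eta_r$ to $\Phi$ is $u^{(r-m)/2}$ times a polynomial in $v$ and $uw$. So different $\Phi_r$ involve different monomials in $u,w$, and there is no cancellation between them. Up to a non-zero constant,
\begin{equation}\label{eq-Phi}
\Phi_k=u^{(3j+e-m)/2}\,w^j\,R(1,v;1,v+2uw).
\end{equation}
Since $\Phi$ is holomorphic we obtain
\begin{equation}\label{eq-one}
3j+e\geq m.
\end{equation}

{\em Step 2. Restriction to $\Delta$.}
Let $n$ be the vanishing order of $\eta$ along $\Delta$, hence along every graph. Then $(s^4-t^4)^n$ divides $R$, so $4n\leq e$. Divide $\eta$ by the $n$-th power of the equation of $\Delta$ and restrict to $\Delta$. We get a non-zero section of a direct sum of copies of $K_C^{\otimes(m+2l+n)}$, which vanishes to order at least $k-n$ at twelve points. Thus $3(k-n)\leq m+2l+n$, and so $3k\leq m+2l+e$. In other words $3j+2e\leq m+2l$. Together with \eqref{eq-one} this gives
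\begin{equation}\label{eq-two}
e\leq2l.
\end{equation}

{\em Step 3. Restriction to $\{z\}\times C$.}
Let $dt^b$ be the largest power of $dt$ dividing $R$. The coefficient of $ds^{m-b}dt^b$ in $\eta$ is a global section of $K_C^{\otimes(m-b+l)}\boxtimes K_C^{\otimes(b+l)}$. Its term of degree $k$ at $(z,z)$ is $t^j$ times a non-zero form of degree $e$. So its vanishing order along $\{z\}\times C=\{s=0\}$ is at most $e$.

After dividing by the corresponding power of $s$ and restricting, we obtain a non-zero section of $K_C^{\otimes(b+l)}$. It vanishes to order at least $k-e=j$ at the four points of $Z_1$. Hence $b\geq j-l$. In the same way, the largest power $ds^a$ dividing $R$ has $a\geq j-l$. Since $R(1,v;1,v)$ is $v^b$ times a polynomial of degree at most $e+m-j-a-b$, we get
\begin{equation}\label{eq-three}
\ord_{v=1}R(1,v;1,v)\leq e+m-3j+2l.
\end{equation}

{\em Step 4. The tangent lift of $D_0$.}
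Let $\tilde D\subset\PP(\Omega_Y)$ be the curve of tangent directions of $D_0$. In our chart it is $\{v=1,\ w=0\}$. Let $\nu$ be the multiplicity of the divisor of $\eta$ along $\tilde D$. It is at most the multiplicity of $\Phi$ at $(0,1,0)$, which is at most that of $\Phi_k$ by Step 1. By \eqref{eq-Phi} and \eqref{eq-three},
$$\nu\leq\frac{3j+e-m}{2}+j+(e+m-3j+2l)=\frac{m-j+3e}{2}+2l.$$
Using \eqref{eq-one} and then \eqref{eq-two} we find
\begin{equation}\label{eq-upper}
\nu\leq\frac m3+\frac{5e}3+2l\leq\frac{m+16\,l}{3}.
\end{equation}

We now bound $\nu$ from below. Take local coordinates $(x,y)$ on $Y$ with $D_0=\{y=0\}$. Then $y$ and $dy/dx$ are normal coordinates for $\tilde D$, and to first order they transform like the $1$-jet of a section of $N_{D_0}=\sO_{\PP^1}(-4)$. So the normal bundle of $\tilde D$ is the jet bundle
$$0\to\sO_{\PP^1}(-6)\to J^1\sO_{\PP^1}(-4)\to\sO_{\PP^1}(-4)\to0.$$
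The extension class is the Atiyah class of $\sO_{\PP^1}(-4)$, which is not zero. Hence $N_{\tilde D}\simeq\sO_{\PP^1}(-5)^{\oplus2}$.

The tautological bundle restricts to $\Omega_{D_0}$ on $\tilde D$. The leading term of $\eta$ along $\tilde D$ is therefore a non-zero section of $S^\nu N_{\tilde D}^*\otimes\sO_{\PP^1}(-2m+2l)$. Thus $5\nu\geq2m-2l$. Comparing with \eqref{eq-upper} we obtain $6(m-l)\leq5(m+16\,l)$, that is $m\leq86\,l$.
\end{proof}

\subsection{The family}

Choose a coordinate on $\PP^1$ in which $a_1,a_2,a_3$ are finite. Let $B$ be the set of $(p,q)\in\C^2$ such that $a_1,a_2,a_3,p,q$ are distinct. Let $Y^0$ be the preimage of $B$ under the natural morphism $Y\to\PP^1\times\PP^1$.

Over $B$ we consider the smooth projective curves of genus three defined by
$$y^4=(z-a_1)^2(z-a_2)^2(z-a_3)^2(z-p)(z-q),$$
and their Jacobians $J\to B$. The quotient of such a curve by $y\mapsto-y$ is rational, so $y\mapsto iy$ induces an automorphism $\iota$ of $J$ with $\iota^2=-1$. Let $(\sH,\nabla)$ be the flat bundle of first cohomology groups, with its Hodge metric. It splits as $\sH'\oplus\sH''$ according to the eigenvalues $-i$ and $i$ of $\iota^*$. The two summands have rank three and are dual under the cup product $\langle\ ,\ \rangle$.

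This is the Deligne-Mostow family with weights $(\frac12,\frac12,\frac12,\frac14,\frac14)$. We need the following facts, see \cite[\S\S2,3,9]{DM86} and \cite{Loo05}.
\begin{itemize}
\item We have $\sH^{1,0}=L\oplus M$, where $L\subset\sH'$ is the line bundle generated by $dz/y$, and $M\subset\sH''$ has rank two. The cup product identifies $\sH''/M$ with $L^*$.
\item The multivalued period map $b\mapsto[L_b]$ is a local isomorphism from $B$ to the two-dimensional ball.
\item When two points with weights $\mu+\mu'<1$ collide, the projective monodromy is a complex reflection of angle $2\pi(1-\mu-\mu')$. So it has order four around $p=a_i$ and $q=a_i$, and order two around $p=q$. It is trivial around $p=\infty$ and $q=\infty$.
\end{itemize}
Let $g_B$ be the pull-back of the invariant metric of the ball. We normalise it so that $g_B(\xi)$ is the squared Hodge norm of the map $M\to\sH''/M$ induced by $\nabla_\xi$.

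The integral cohomology is a local system of free $\Z[i]$-modules, so a flat generator $\delta$ of $\det\sH''$ has monodromy in $\mu_4$. Its Hodge norm is constant. Through the isomorphism $\det\sH^{1,0}\simeq L^{\otimes2}\otimes\det\sH''$ we define
$$\sigma=(p-q)^{1/2}\,(dz/y)^{\otimes2}\otimes\delta.$$
This is a multivalued nowhere vanishing holomorphic section of $\det\sH^{1,0}$ with monodromy in $\mu_4$.

\begin{lemma}\label{lem-bounded}
The pull-back of $\|\sigma\|^2g_B$ to $Y^0$ is bounded by a smooth Hermitian metric on $Y$.
\end{lemma}

\begin{proof}
Denote by $[\cdot,\cdot]$ the chordal distance on $\PP^1$ and by $dA$ the spherical area. Writing out $\|dz/y\|^2$ we find that, up to a constant factor,
$$\|\sigma\|^2=[p,q]\,I(p,q)^2,\qquad I(p,q)=\int_{\PP^1}\frac{dA(z)}{[z,a_1][z,a_2][z,a_3]\,[z,p]^{1/2}\,[z,q]^{1/2}}.$$
Outside the three points $(a_i,a_i)$ of $\PP^1\times\PP^1$, the exponents of colliding poles add up to at most $3/2$, so $I$ is locally bounded there. Near $(a_i,a_i)$ set $r=\max(|p-a_i|,|q-a_i|)$. After rescaling by $r$, the same argument bounds the integral over $|z-a_i|\leq2r$. The remaining part is $O(\log(1/r))$. Hence $I\leq C\log(1/r)$.

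Take a small bidisc around a point of $D\cap E$, with coordinates $(u,v)$ such that $E=\{u=0\}$ and $D=\{v=0\}$. By the local description in Subsection \ref{ss-base}, $r$ is comparable to $|u|^2$ and $[p,q]$ to $|u|^2|v|$. So
\begin{equation}\label{eq-sigma}
\|\sigma\|^2\leq C\,|u|^2(\log|u|)^2\,|v|.
\end{equation}

The map $Y\to\PP^1\times\PP^1$ has ramification index four along the curves that dominate $p=a_i$ or $q=a_i$. So the projective monodromy is trivial around every component of $Y\setminus Y^0$ that is not in $D\cup E$. On the double cover $v=v_1^2$ it also becomes trivial around $D$. Since the ball is bounded, Riemann's extension theorem shows that the period map extends to the universal cover of $\{0<|u|<\varepsilon,\ |v_1|<\varepsilon\}$. The Schwarz lemma now gives, on a smaller bidisc,
\begin{equation}\label{eq-Schwarz}
g_B\leq C\Big(\frac{|du|^2}{|u|^2(\log|u|)^2}+\frac{|dv|^2}{|v|}\Big).
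\end{equation}
The product of the right hand sides of \eqref{eq-sigma} and \eqref{eq-Schwarz} is bounded by $C(|du|^2+|dv|^2)$.

At the other points of $Y$ the same argument gives the same two estimates, with $|u|^2(\log|u|)^2$ replaced by $1$ if the point is not on $E$, and $|v|$ replaced by $1$ if it is not on $D$.
\end{proof}

We now twist the family so that $\sigma$ becomes single-valued. The values of $\pm\sigma,\pm i\sigma$ form a finite \'etale cover $B'\to B$ inside $\det\sH^{1,0}$. The automorphism $\iota^*$ acts on this line bundle by $(-i)\cdot i^2=i$, so $\langle\iota\rangle$ acts simply transitively on the fibres of $B'\to B$. The quotient
$$\sA=(J\times_BB')/\langle\iota\rangle$$
for the natural action is a principally polarised abelian scheme over $B$. It is \'etale locally isomorphic to $J$, compatibly with $\iota$. The tautological section over $B'$ descends to a single-valued section of $\det\sH^{1,0}$ for the family $\sA$. From now on $\sH,L,M$ and $\sigma$ refer to $\sA$. The metric $\|\sigma\|^2g_B$ is unchanged.

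\subsection{The quadratic differential}

Let $X^0=\sA\times_BY^0$. Let $X\supset X^0$ be a smooth projective compactification such that the projection extends to a morphism $f:X\to Y$.

\begin{proposition}\label{prop-quadratic}
We have $H^0(X,S^2\Omega_X)\neq0$.
\end{proposition}

\begin{proof}
{\em Step 1. Construction on $X^0$.}
Locally on $Y^0$ choose holomorphic frames $e_0$ of $L$ and $e_1,e_2$ of $M$ with $\sigma=e_0\wedge e_1\wedge e_2$. With the notation introduced before Lemma \ref{lem-Betti}, set
$$\alpha_j=\langle e_0,\nabla e_j\rangle,\qquad\vartheta_j=\sum_\nu\Big(\int_{\lambda_\nu}e_j\Big)db_\nu\qquad(j=1,2).$$
The $\alpha_j$ are holomorphic $1$-forms on the base. Since $\langle e_0,e_j\rangle=0$, they are linear over functions in $e_0$ and in $e_j$. The form $\vartheta_j$ evaluates $e_j$ on the vertical component of a tangent vector. Therefore the symmetric tensor
$$\omega=\alpha_1\vartheta_2-\alpha_2\vartheta_1$$
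depends only on $\sigma$, and it is defined on all of $X^0$. It is not zero, because the period map is a local isomorphism.

Let us show that $\omega$ is holomorphic. Complete $e_1,e_2$ to a holomorphic frame of $\sH''$ by a section $e_3$ with $\langle e_0,e_3\rangle=1$. Then
$$\nabla e_j=\gamma_{j1}e_1+\gamma_{j2}e_2+\alpha_je_3\qquad(j=1,2)$$
for some holomorphic $1$-forms $\gamma_{jk}$. Set $w_j=\sum_\nu b_\nu\int_{\lambda_\nu}e_j$ for $j=1,2,3$. The functions $w_1,w_2$ are the linear forms $e_1,e_2$ on the relative Lie algebra, so they are holomorphic. Differentiating them gives
$$\vartheta_j=dw_j-\gamma_{j1}w_1-\gamma_{j2}w_2-\alpha_jw_3.$$
Only the last term fails to be holomorphic, and it cancels in $\alpha_1\vartheta_2-\alpha_2\vartheta_1$.

{\em Step 2. Extension to $X$.}
At a given point we can assume that $e_1,e_2$ are orthonormal, so that $\|e_0\|=\|\sigma\|$. For a tangent vector $\xi$ of $X^0$, Lemma \ref{lem-bounded} gives
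$$|\alpha_1(\xi)|^2+|\alpha_2(\xi)|^2\leq C\,\|\sigma\|^2g_B(df(\xi))\leq C\,|\xi|^2,$$
where $|\xi|$ is taken for a K\"ahler metric on $X$.

Let $\beta$ be the Betti form of a very ample divisor $H$ on $X$. A fixed multiple of $H$ dominates the principal polarisation on every fibre of $X^0$. Hence $|\vartheta_1(\xi)|^2+|\vartheta_2(\xi)|^2\leq C\beta(\xi)$, and therefore
$$|\omega(\xi)|^2\leq C\,|\xi|^2\beta(\xi).$$
By Lemma \ref{lem-Betti}, the coefficients of $\omega$ in any chart of $X$ are locally square integrable. Being holomorphic on $X^0$, they extend holomorphically across $X\setminus X^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}(b)]
Set $Y'=Y\times\PP^{d-2}$. Over a dense Zariski open subset of $Y'$, take the fibre product of the pull-back of $X^0$ with $g-3$ copies of a non-isotrivial elliptic scheme. Let $f':X'\to Y'$ be a smooth projective compactification of this abelian scheme. It is a torus fibration of type $(d,g)$. There is a dominant rational map $X'\dashrightarrow X$, so $H^0(X',S^2\Omega_{X'})\neq0$ by Proposition \ref{prop-quadratic}.

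The period map of $\sA$ is a local isomorphism, so no non-zero element of $L_b\oplus M_b$ is killed by all the Kodaira-Spencer classes. The same holds for the elliptic factors at a general point. Hence $I_y=H^0(F,T_F)$ for a general fibre $F$ of $f'$. By \eqref{eq-V}, the sheaf $\sV$ is the saturation of $(f')^*\Omega_{Y'}$. It coincides with $(f')^*\Omega_{Y'}$ wherever $f'$ is a submersion.

Suppose that $\sV$ is pseudoeffective, and let $\varphi$ be a weight over its locally free locus. For a general fibre $F$ over $y$ and $u\in T_{Y',y}$, the psh function $\varphi$ is constant on the compact manifold $F\times\{u\}$. So it is not identically $-\infty$ over the zero section. This section is defined outside a subset of codimension at least two of $Y'$, and $f'$ is a submersion along it. Pulling back $\varphi$ by the section and extending in codimension two, we obtain a weight for $\Omega_{Y'}$. Thus the tautological class $\zeta$ of $\Omega_{Y'}$ is pseudoeffective.

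The line bundle $\Lambda=K_Y\boxtimes\sO_{\PP^{d-2}}(1)$ is big. So $\zeta+c\Lambda$ is big for $c\gg0$, and then for all $c>0$. Hence $S^m\Omega_{Y'}\otimes\Lambda^{\otimes l}$ has non-zero sections with $l\geq1$ and $m/l$ arbitrarily large. On the other hand,
$$H^0(Y',S^m\Omega_{Y'}\otimes\Lambda^{\otimes l})=\bigoplus_{a+b=m}H^0(Y,S^a\Omega_Y\otimes K_Y^{\otimes l})\otimes H^0(\PP^{d-2},S^b\Omega_{\PP^{d-2}}\otimes\sO(l)).$$
For a non-zero summand we have $a\leq86\,l$ by Proposition \ref{prop-base}, and $b\leq l$ by restriction to lines (or $b=0$ if $d=2$). Thus $m\leq87\,l$, a contradiction.
\end{proof}

\end{document}
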